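\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\PX}{\mathrm{PX}}
\newcommand{\G}{\Gamma}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bc}{\mathbf{c}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{center}
{\Large\textbf{The number of rotary maps that a simple graph can underlie}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For every valence $q\ge3$, we determine the type of growth of the largest number of pairwise non-isomorphic rotary maps having the same simple $q$-valent skeleton with at most $n$ vertices. This number is bounded if $q$ is prime, it is $n^{1/2+o(1)}$ if $q=4$, and it is $n^{\Theta(\log n)}$ for all other $q$. In the last case, a single graph underlies $n^{c\log n}$ chiral maps, as many orientable reflexible maps and as many non-orientable maps, all of them polyhedral. Up to the constant in the exponent, this is the number of all rotary maps with a simple skeleton on at most $n$ vertices.
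\end{abstract}

\section{Introduction}

By a {\em map} we mean a cellular embedding of a finite connected graph, its {\em skeleton}, in a closed surface. A map is {\em polytopal} if its faces are bounded by cycles and each edge lies on two different faces. It is {\em polyhedral} if, moreover, two different faces that meet do so in a single vertex or a single edge. The triangles of the barycentric subdivision of a map are its {\em flags}, and the map is {\em reflexible} if its automorphism group is transitive on them. An orientable map that is not reflexible, but whose orientation-preserving automorphisms are transitive on the arcs (directed edges), is {\em chiral}. The {\em rotary} maps are those in the three classes of chiral, orientable reflexible and non-orientable reflexible maps. A rotary map with faces of length $\nu$ and vertices of valence $q$ has {\em type} $\{\nu,q\}$.

One of the main problems of the subject is to find the rotary maps with a prescribed skeleton. A group-theoretic criterion for their existence is given in \cite{GNSS}. The orientable ones have been classified for complete graphs \cite{JamesJones}, complete bipartite graphs \cite{Jones} and hypercubes \cite{cubes}, among other families, and the Praeger--Xu graphs are treated in \cite{DGL,JPW}. Wilson \cite{Wilson} raised the problem of finding graphs that underlie maps of all three classes. Hubard, Poto\v{c}nik and \v{S}parl \cite{HPS} found the first infinite family of simple graphs with this property, and asked for such a family with polyhedral maps.

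Behind these results lies the question of how far a rotary map is determined by its skeleton. Let $\mu(\G)$ be the number of isomorphism classes of rotary maps with skeleton $\G$, where a chiral map and its mirror image count as one. Let $\mu_q(n)$ be the maximum of $\mu(\G)$ over all connected simple $q$-valent graphs with at most $n$ vertices.

\begin{question}
How many rotary maps can a simple graph underlie? That is, how does $\mu_q(n)$ grow with $n$?
\end{question}

To our knowledge, no family of graphs was known, even of unbounded valence, for which $\mu(\G)$ grows faster than polynomially in the order of $\G$. We answer the question for every valence. Logarithms are to base $2$.

\begin{theorem}
\label{the:main}
Let $q\ge3$ be an integer.
\begin{enumerate}
\item[{\rm (a)}] If $q$ is prime, then $\mu_q(n)$ is bounded.
\item[{\rm (b)}] If $q=4$, then $n^{1/2-o(1)}\le\mu_q(n)\le O(n^{1/2})$.
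\item[{\rm (c)}] In all other cases, $\mu_q(n)=n^{\Theta(\log n)}$.
\end{enumerate}
\end{theorem}

By a theorem of Lubotzky \cite{Lub}, there are only $n^{O(\log n)}$ rotary maps in total with a simple skeleton on at most $n$ vertices. Part (c) says that this growth is already attained on a single graph. In fact, it is attained in the three classes simultaneously.

\begin{theorem}
\label{the:many}
For every composite $q\ge6$ there is a constant $c>0$ such that, for all sufficiently large $n$, some simple $q$-valent graph with at most $n$ vertices is the skeleton of
\begin{itemize}
\setlength{\itemsep}{0pt}
\item at least $n^{c\log n}$ chiral polyhedral maps,
\item at least $n^{c\log n}$ orientable reflexible polyhedral maps, and
\item at least $n^{c\log n}$ non-orientable reflexible polyhedral maps.
\end{itemize}
Within each class, these maps have the same type and genus, and pairwise non-isomorphic automorphism groups.
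\end{theorem}

The maps of Theorem~\ref{the:many} are covers of one map with multiple edges. The voltage groups are finite lamplighter groups, modified so that distant lamps need not commute. The map remembers the commutators of the lamps, but its skeleton does not. The skeleton is described by shift registers, like the graphs of Praeger and Xu \cite{PX}. Non-commuting lamps appear earlier in the cross-wired lamplighter groups of Cornulier, Fisher and Kashyap \cite{CFK} and in the extremal graphs of \cite[Section~2.1]{PSV}. Our upper bounds in parts (a) and (b) rest on the bounds for vertex-stabilisers due to Trofimov and Weiss, and to Poto\v{c}nik, Spiga and Verret \cite{PSV}.

\section{Rotary maps and their covers}
\label{sec:maps}

We first collect the general facts that we need. Automorphisms act on the right.

Fix a base flag of a map $\cM$. If $\cM$ is reflexible, then $\Aut(\cM)$ is generated by the reflections $\rho_0,\rho_1,\rho_2$ in the sides of this flag opposite to its vertex, edge-centre and face-centre, respectively. This generating triple determines $\cM$ up to isomorphism. The element $a=\rho_1\rho_2$ is a one-step rotation about the base vertex, and $b=\rho_0\rho_2$ is the half-turn reversing the base edge. The rotations $a$ and $b$ also exist if $\cM$ is chiral. For every orientable rotary map they generate the group $\Aut^+(\cM)$ of orientation-preserving automorphisms, and this generating pair determines $\cM$.

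Replacing $\rho_0$ by $\rho_0\rho_2$ turns a reflexible map into its {\em Petrie dual}. This is a reflexible map with the same skeleton and the same corners at each vertex. Its faces are the {\em Petrie polygons} of $\cM$, and its Petrie dual is $\cM$ again. The length of the Petrie polygons is the order of $\rho_0\rho_1\rho_2$, which is even if $\cM$ is orientable. The next observation is essentially contained in \cite[Theorem~2.3]{HPS}.

\begin{lemma}
\label{lem:polytopal}
A rotary map whose skeleton is simple and has valence at least $3$ is polytopal.
\end{lemma}

\begin{proof}
Let $\sigma$ rotate a face by one step. If $\sigma^i$ fixes one vertex of the boundary walk, then it fixes all of them. It then fixes two consecutive edges at a vertex and the unique corner between them. So it fixes a flag, and $\sigma^i=1$. Hence the boundary walks are cycles. Each edge occurs twice in the boundary walks, and so lies on two different faces.
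\end{proof}

The following lemma is the source of our upper bounds.

\begin{lemma}
\label{lem:count}
Let $\G$ be a connected simple arc-transitive graph of valence $q\ge3$, let $A=\Aut(\G)$ and let $(u,v)$ be an arc. Let $I$ be the set of involutions in $A$ reversing $(u,v)$. Let $I'\subseteq A_u$ be the set of elements occurring as $\rho_1$ for a reflexible map with skeleton $\G$, base vertex $u$ and base edge $uv$. Then
$$\mu(\G)\le q|I|+\frac{|I|^2\,|I'|}{|A_{uv}|}.$$
In particular, $\mu(\G)\le 2|A_u|^2$.
\end{lemma}

\begin{proof}
An orientable rotary map with skeleton $\G$ is determined by a pair $(a,b)\in A_u\times I$, and a non-orientable one by a triple $(\rho_0,\rho_0\rho_2,\rho_1)\in I\times I\times I'$. The set of tuples belonging to one isomorphism class is invariant under conjugation by $A_{uv}$. This action is free, since an automorphism that fixes a vertex and centralises a vertex-transitive group is trivial. So each class accounts for at least $|A_{uv}|$ tuples. Finally, $|A_u|=q|A_{uv}|$ and $|I|\le|A_{uv}|$.
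\end{proof}

Now let $\cB$ be an orientable reflexible map whose skeleton $B$ may have parallel edges. A {\em voltage assignment} $\Psi$ sends the arcs of $B$ to a finite group $P$, with opposite arcs sent to inverse elements. It extends multiplicatively to walks, and its {\em kernel} is the set of closed walks of voltage $1$. The {\em derived graph} has vertex set $V(B)\times P$, with an arc from $(u,g)$ to $(v,g\Psi(d))$ for every arc $d$ from $u$ to $v$. Left multiplication by $P$ permutes its components transitively. By lifting the cyclic order of the arcs at each vertex, we turn a component into an orientable map $\cM(\Psi)$. Its faces and Petrie polygons are the lifts of those of $\cB$, traversed as often as is needed for the lift to close.

\begin{lemma}
\label{lem:cover}
Suppose that the kernels $K$ and $K'$ of $\Psi$ and $\Psi'$ are invariant under $\Aut^+(\cB)$. Then $\cM(\Psi)$ and $\cM(\Psi')$ are rotary, and they are isomorphic if and only if $K'\in\{K,K\rho_2\}$. Moreover, $\cM(\Psi)$ is reflexible if and only if $K=K\rho_2$.
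\end{lemma}

\begin{proof}
By the lifting criterion for connected regular covers (see, for example, \cite{MNS}), an element $g\in\Aut(\cB)$ lifts to an isomorphism $\cM(\Psi)\to\cM(\Psi')$ if and only if $Kg=K'$. Conversely, every isomorphism is such a lift. Indeed, some $g\in\Aut(\cB)$ is compatible with it at one flag, and then at all flags by connectedness. A lift of $g$ preserves the orientation exactly when $g$ does, and the lifts of the identity are transitive on each fibre. All the claims follow.
\end{proof}

\section{Prime valence and valence four}
\label{sec:small}

\begin{proposition}
\label{pro:prime}
If $q\ge3$ is prime, then $\mu_q(n)$ is bounded.
\end{proposition}

\begin{proof}
By results of Tutte, Trofimov and Weiss (see \cite[Section~2]{PSVrestr}), the order of a vertex-stabiliser in a finite connected arc-transitive graph of prime valence $q$ is bounded in terms of $q$. Now apply Lemma~\ref{lem:count}.
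\end{proof}

In valence $4$ we can improve Lemma~\ref{lem:count} by Tutte's shunting argument \cite{Tutte}.

\begin{lemma}
\label{lem:sqrt}
Let $\G$ be a simple $4$-valent skeleton of a rotary map, and let $A=\Aut(\G)$. If $A_u$ is not $2$-transitive on the neighbours of $u$, then $\mu(\G)\le8|A_u|^{1/2}$.
\end{lemma}

\begin{proof}
The group induced by $A_u$ on the neighbours contains a $4$-cycle, so it is cyclic or dihedral. It preserves a unique partition of the neighbours into two pairs, and these are the pairs of opposite neighbours in every rotary map on $\G$. Call a walk {\em admissible} if the predecessor and the successor of each inner vertex lie in different pairs. An admissible walk of positive length has two admissible extensions at each end.

Let $m\ge1$ be maximal such that $A$ is transitive on the admissible walks of length $m$. Suppose that $g\in A$ fixes one of these walks. By maximality, $g$ fixes both of its extensions at either end. So the set of admissible $m$-walks fixed by $g$ is closed under reversal and under shunting by one step. Any vertex on such a walk is therefore the last vertex of two of them, one arriving through each of its pairs. Hence all of its neighbours lie on such walks, and $g=1$. Thus $A$ is regular on the admissible $m$-walks, and $|A_u|=4|A_{uv}|=2^{m+1}$.

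Let $j=\lceil m/2\rceil$ and fix an admissible walk $(u,v,v_1,\ldots,v_j)$. An element of $I$ maps it to one of $2^j$ admissible walks $(v,u,u_1,\ldots,u_j)$. Being an involution, it reverses the admissible walk $(u_j,\ldots,u_1,u,v,v_1,\ldots,v_j)$, and this determines it. So $|I|\le2^j$. An element of $I'$ is an involution interchanging the two pairs at $u$. The same argument, applied to an admissible walk of length $j$ starting at $u$, gives $|I'|\le2^j$. As $2j\le m+1$, Lemma~\ref{lem:count} yields
$$\mu(\G)\le4\cdot2^j+2^{3j-m+1}\le8\cdot2^j\le8|A_u|^{1/2}.\qedhere$$
\end{proof}

For $r\ge3$ and $1\le s<r$, the vertices of the Praeger--Xu graph $\PX(r,s)$ are the $r2^s$ functions $\{i+1,\ldots,i+s\}\to\FF_2$, where $i\in\ZZ_r$. Two functions with consecutive values of $i$ are adjacent if they agree where both are defined. The space $W$ of functions $\ZZ_r\to\FF_2$ acts by addition, and for $r\ne4$ the automorphism group of the graph is $W\rtimes D_r$ \cite[Theorem~2.13]{PX}.

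Identify $W$ with $\FF_2[\tau]/(\tau^r-1)$, where $\tau$ is the shift. Its $D_r$-invariant subspaces are the kernels $W_h$ of $h(\tau)$, where $h$ is a self-reciprocal divisor of $\tau^r-1$. The values of an element of $W_h$ at $\deg h$ consecutive positions can be prescribed freely and determine it.

\begin{proposition}
\label{pro:four}
We have $n^{1/2-o(1)}\le\mu_4(n)\le O(n^{1/2})$.
\end{proposition}

\begin{proof}
Let $\G$ be a simple $4$-valent skeleton of a rotary map, with $n$ vertices, and let $A=\Aut(\G)$. By \cite[Corollary~3]{PSV}, either $\G$ is a Praeger--Xu graph, or $|A_u|\le2^43^6$, or $2|A_u|\log(|A_u|/2)\le n$. The bound $|A_u|\le2^43^6$ always holds if $A_u$ is $2$-transitive on the neighbours \cite{Gardiner}. By Lemmas~\ref{lem:count} and~\ref{lem:sqrt}, it remains to prove the upper bound for $\G=\PX(r,s)$ with $r\ne4$.

The automorphism group $G$ of a rotary map on $\G$ is arc-transitive and has order at most $8n$. So $G$ projects onto $D_r$, and $G\cap W=W_h$ with $\deg h\le s+2$. There are $O(2^{s/2})$ self-reciprocal polynomials of such degrees. Given $h$, the group $G/W_h$ is a complement to $U=W/W_h$ in $A/W_h$, so there are at most $|H^1(D_r,U)|$ choices for $G$ up to conjugacy. Since $U$ is a cyclic $\FF_2[\tau]$-module, $U/(\tau-1)U$ has order at most $2$. The same then holds for $H^1(\langle\tau\rangle,U)$ and for the fixed space of $\tau$. The inflation--restriction sequence gives $|H^1(D_r,U)|\le4$. Finally, each $G$ belongs to boundedly many maps, because its vertex- and edge-stabilisers have order at most $8$. Hence $\mu(\G)=O(2^{s/2})=O(n^{1/2})$.

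For the lower bound we count some of the rotary maps on $\PX(r,s)$, which were described in \cite{JPW}. Let $r>4$ and $\deg h=s+2$. The restrictions of an element of $W_h$ form an $r$-cycle in $\PX(r,s)$. Each edge lies on two of these cycles, and the four cycles through a vertex link its four edges in a single $4$-cycle. They are therefore the faces of a map (see \cite[Lemma~2.1]{HPS}). The group $W_h\rtimes D_r$ preserves this map, and its order $8r2^s$ is the number of flags. So the map is reflexible and this is its automorphism group. As $W_h$ is normal in $W\rtimes D_r$, different $h$ give non-conjugate groups, and hence non-isomorphic maps.

Given a large $n$, choose a prime $d$ between $\sqrt{\log n}$ and $2\sqrt{\log n}$, and put
$$r=2^d-1,\qquad j=\lfloor(\log n-d)/(2d)\rfloor,\qquad s=2dj-2.$$
Then $r2^s\le n$ and $j\le d$. The irreducible factors of $\tau^r-1$ other than $\tau-1$ have odd degree $d$, so they form $(2^{d-1}-1)/d$ pairs of distinct reciprocal polynomials. The product of any $j$ pairs can serve as $h$. This gives at least $(2^{d-2}/d^2)^j=n^{1/2-o(1)}$ maps.
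\end{proof}

\section{The base map}
\label{sec:base}

From now on, $q\ge6$ is composite, $p$ is its least prime divisor and $k=q/p$, so that $k\ge3$. In this section we construct the map, depending only on $q$, that all our maps will cover.

\begin{proposition}
\label{pro:base}
There is an orientable reflexible map $\cB$ of type $\{25,q\}$ with the following properties, where $Q=\Aut(\cB)$, $Q^+=\Aut^+(\cB)$ and $z=a^k$.
\begin{enumerate}
\item[{\rm (i)}] The element $z$ is central in $Q^+$, and the quotient $\cY=\cB/\langle z\rangle$ is a reflexible map of type $\{25,k\}$ with a simple skeleton $Y$.
\item[{\rm (ii)}] The Petrie polygons of $\cB$ and of $\cY$ have the same length $\pi$.
\item[{\rm (iii)}] Let $Z$ be the cycle space of $Y$ over $\FF_p$, and let $Z_0$ be the subspace spanned by the faces and the Petrie polygons of $\cY$. Then $\rho_2$ does not act as a scalar on $Z/Z_0$.
\end{enumerate}
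\end{proposition}

\begin{proof}
For $j\ge3$, let $\Delta_j=\langle\rho_0,\rho_1,\rho_2\rangle$ be the symmetry group of the hyperbolic tessellation $\{25,j\}$, and let $\Delta_j^+$ be its orientation-preserving subgroup. Then $\Delta_k$ is the quotient of $\Delta_q$ by the normal closure of $z$. Choose a torsion-free subgroup $\Pi\le\Delta_k^+$ that is normal and of finite index in $\Delta_k$. It is a surface group. Replacing it by $[\Pi,\Pi]\Pi^p$, we may assume that the number of its orbits on the vertices is divisible by $p$.

The preimage $\Lambda$ of $\Pi$ in $\Delta_q$ is a Fuchsian group with one period $p$ for each of these orbits. In its standard presentation
$$\Lambda=\Big\langle a_i,b_i,z_j\ \Big|\ z_j^p,\ \prod_i[a_i,b_i]\prod_jz_j\Big\rangle,$$
the $z_j$ represent the $\Lambda$-classes of the rotations $z^g$ with $g\in\Delta_q^+$. Hence there is a homomorphism $\chi\colon\Lambda\to\ZZ_p$ with $\chi(z^g)=1$ for all $g\in\Delta_q^+$. As $\rho_2$ inverts $z$, we have $\chi(z^g)=-1$ for all other $g\in\Delta_q$. So $\chi$ vanishes on the normal closure of $z^{-1}z^b$ in $\Delta_q$.

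Let $\Theta$ be the quotient of $\Delta_q$ by this normal closure. In $\Theta$, the element $z$ commutes with $a$ and $b$, and $\Theta/\langle z\rangle=\Delta_k$. Since $\chi$ descends to the image of $\Lambda$, the element $z$ still has order $p$, and the kernel of $\chi$ in this image is a subgroup $\Pi_1$ of finite index in $\Theta$ that projects isomorphically onto $\Pi$.

By Scott's theorem \cite{Scott}, in a group with a surface subgroup of finite index, every finitely generated subgroup is an intersection of subgroups of finite index. We apply this to the trivial subgroup and to $\langle\gamma\rangle$, where $\gamma=\rho_0\rho_1\rho_2$. The image of $\gamma$ in $\Delta_k$ is a glide reflection of infinite order, so $z\notin\langle\gamma\rangle$. Fix a prime $p'>\max(50,p)$. We can now choose a normal subgroup $\Pi_2$ of finite index in $\Theta$ such that:
\begin{itemize}
\setlength{\itemsep}{0pt}
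\item $\Pi_2$ lies in a subgroup of index $p'$ of $\Pi_1$;
\item $\Pi_2$ contains none of the finitely many non-trivial elements that move the base vertex of $\{25,k\}$ by a graph distance of at most $2$;
\item $\Pi_2$ does not meet $\gamma^i\langle z\rangle$ for $0<i<25$, and $z\notin\langle\gamma\rangle\Pi_2$.
\end{itemize}
Put $Q=\Theta/\Pi_2$. As $\Pi_2\le\Pi_1$, the three dihedral groups $\langle\rho_i,\rho_j\rangle$ of $\Delta_q$ embed in $Q$, and those of $\Delta_k$ embed in $Q/\langle z\rangle$. We thus obtain orientable reflexible maps $\cB$ and $\cY$ of the required types. The second condition makes $Y$ simple, and the third gives (ii) with $\pi\ge25$.

Let $E$ be the number of edges of $Y$. Counting vertices, faces and Petrie polygons, we get
$$\dim Z/Z_0>E-\frac{2E}{k}-\frac{2E}{25}-\frac{2E}{\pi}>\frac E6.$$
Suppose that $\rho_2$ acts as a scalar on $Z/Z_0$. Then $a^2=(\rho_1\rho_2)^2$ acts trivially. Since $b^2=(ab)^{25}=1$, the group induced by $Q^+$ has order at most $50$. So an element $g\in Q^+$ of order $p'$ acts trivially. By averaging over $\langle g\rangle$, every element of $Z/Z_0$ has a $g$-invariant representative. But $g$ fixes no edge of $Y$, since the stabiliser of such an edge in $Q$ has order $4p$. Hence $\dim Z/Z_0\le E/p'$, a contradiction.
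\end{proof}

We keep this notation. The element $z$ fixes every vertex of $\cB$, and the skeleton $B$ of $\cB$ is obtained from $Y$ by replacing each edge with $p$ parallel edges, which $z$ permutes cyclically. Let $e$ be the base edge of $Y$, with a fixed direction. Denote the arcs of $B$ over it by $e_\varepsilon=e_0z^\varepsilon$, where $\varepsilon\in\FF_p$. The stabiliser of the undirected edge $e$ is $Q_e=\langle z,\rho_0,\rho_2\rangle$, and $Q_e\cap Q^+=\langle z,b\rangle$.

Let $L$ be the space of $1$-chains of $Y$ over $\FF_p$, factored by $Z_0+\FF_pe$. It is a $Q_e$-module containing $Z/Z_0$. By (iii), we can fix $y\in Z/Z_0$ and a linear functional $\varphi$ on $L$ such that
\begin{equation}
\label{eq:phi}
\varphi(y)=1\qquad\text{and}\qquad\varphi(y\rho_2)=0.
\end{equation}
The element $y$ is represented by a closed walk in $Y$ at any given vertex. We may assume that this walk avoids $e$, since every traversal of $e$ can be diverted around a face.

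\section{The groups $P_\beta$}
\label{sec:groups}

Let $m\ge7$ be an integer with $m\equiv1\pmod6$, and set
$$N=3m,\qquad s=m+1,\qquad f=(1+\tau+\tau^2)(1+\tau+\cdots+\tau^{m-1}),\qquad C=\FF_p[\tau]/(f).$$
The polynomial $f$ is self-reciprocal of degree $s$. So any $s$ consecutive powers of $\tau$ form a basis of $C$, and $\tau\mapsto\tau^{-1}$ defines an automorphism of $C$. For $i\ge1$ we have
\begin{equation}
\label{eq:order}
1+\tau+\cdots+\tau^{i-1}=0\ \text{ in }C\quad\Longleftrightarrow\quad N\mid i.
\end{equation}
Indeed, $f$ divides $1+\tau+\cdots+\tau^{N-1}$ over $\ZZ$, because $3\nmid m$. Conversely, if the sum vanishes, then $f$ divides $\tau^i-1$. The second factor of $f$ then divides $\tau^{\gcd(i,m)}-1$, which forces $m\mid i$. In the same way, $3\mid i$.

Let $V=\bigoplus_{i\in\ZZ_N}\tau^iL$ be the direct sum of $N$ copies of $L$, shifted cyclically by $\tau$. A {\em twist} is an $\FF_p$-bilinear map $\beta\colon V\times V\to C$ such that
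$$\beta(\tau\lambda,\tau\lambda')=\tau\beta(\lambda,\lambda')\ \text{ for all }\lambda,\lambda'\in V,\qquad\text{and}\qquad\beta(L,\tau^jL)=0\ \text{ for }|j|<s.$$
For a twist $\beta$, let $H_\beta$ be the group on the set $V\times C$ with multiplication
$$(\lambda,c)(\lambda',c')=(\lambda+\lambda',\,c+c'+\beta(\lambda,\lambda')).$$
Put $P_\beta=H_\beta\rtimes\langle t\rangle$, where $t$ has order $N$ and $t(\lambda,c)t^{-1}=(\tau\lambda,\tau c)$. We identify $L$ and $C$ with the subgroups $L\times0$ and $0\times C$, and we write $x=(0,1)$. The subgroup $C$ is central in $H_\beta$, and the quotient $\overline P=P_\beta/C=V\rtimes\langle t\rangle$ does not depend on $\beta$. By \eqref{eq:order}, every element $x^\varepsilon t$ has order $N$.

The next lemma gives coordinates in which the twist is invisible to the elements that we shall use as voltages.

\begin{lemma}
\label{lem:register}
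For every twist $\beta$ there is a function $w=(w_1,\ldots,w_s)\colon P_\beta\to\FF_p^s$ such that:
\begin{enumerate}
\item[{\rm (i)}] $g\mapsto(gC,w(g))$ is a bijection from $P_\beta$ to $\overline P\times\FF_p^s$;
\item[{\rm (ii)}] $w(g\ell)=w(g)$ for all $g\in P_\beta$ and $\ell\in L$;
\item[{\rm (iii)}] as $\varepsilon$ runs over $\FF_p$, the vector $w(gx^\varepsilon t)$ runs over all vectors of the form $(*,w_1(g),\ldots,w_{s-1}(g))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa$ be the linear functional on $C$ with $\kappa(1)=1$ and $\kappa(\tau^i)=0$ for $0<i<s$. The twist vanishes on $\tau L+\cdots+\tau^sL$. Hence $(\lambda,c)\mapsto\kappa(c)$ is a homomorphism on the subgroup $S=(\tau L+\cdots+\tau^sL)\times C$. By choosing representatives of the left cosets of $S$, we obtain a function $\omega\colon P_\beta\to\FF_p$ such that
$$\omega(g\,(\lambda,c))=\omega(g)+\kappa(c)\qquad\text{for all }g\in P_\beta\text{ and }(\lambda,c)\in S.$$
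Put $w_i(g)=\omega(gt^{-i})$. Part (ii) holds because $g\ell t^{-i}=gt^{-i}(\tau^i\ell,0)$. Similarly,
$$w_i(gx^\varepsilon t)=\omega(gt^{1-i})+\varepsilon\kappa(\tau^{i-1}).$$
This equals $\omega(g)+\varepsilon$ for $i=1$, and $w_{i-1}(g)$ for $1<i\le s$, which proves (iii).

For $c\in C$ we have $w_i(gc)=w_i(g)+\kappa(\tau^ic)$. If $w(gc)=w(g)$, then $\kappa$ vanishes on the ideal generated by $c$, since $\tau,\ldots,\tau^s$ is a basis of $C$. Every non-zero ideal of $C$ contains a divisor of $f$ of degree less than $s$, and $\kappa$ sends this divisor to its non-zero constant term. So $c=0$. Thus $w$ is injective on each coset of $C$, and (i) follows.
\end{proof}

Define a voltage assignment $\psi_\beta$ on $B$, with values in $P_\beta$, by
$$\psi_\beta(e_\varepsilon)=x^\varepsilon t.$$
The opposite arcs get the inverse voltages, and every other arc gets the class in $L$ of its projection to $Y$.

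We next describe the effect of $Q_e$ on $\psi_\beta$. For $h\in Q_e$, put $\delta=1$ if $h\in Q^+$, and $\delta=-1$ otherwise. Let $h$ act linearly on $V$ and on $C$ by
\begin{equation}
\label{eq:action}
\begin{array}{lll}
\tau^i\ell\mapsto\tau^i(\ell h),&\quad\tau^i\mapsto\delta\tau^i&\quad\text{if $h$ preserves the direction of $e$},\\[2pt]
\tau^i\ell\mapsto\tau^{-i}(\ell h),&\quad\tau^i\mapsto-\delta\tau^{-1-i}&\quad\text{if $h$ reverses $e$}.
\end{array}
\end{equation}
These are actions of the four-group $Q_e/\langle z\rangle=\{1,\rho_0,\rho_2,b\}$. This group therefore acts on the vector space of twists, by $\beta^h(\lambda h,\lambda'h)=\beta(\lambda,\lambda')h$.

\begin{lemma}
\label{lem:symmetry}
For every twist $\beta$ and every $h\in Q_e$ there is an isomorphism $\alpha\colon P_\beta\to P_{\beta^h}$ such that $\psi_{\beta^h}(dh)=\alpha(\psi_\beta(d))$ for all arcs $d$ of $B$.
\end{lemma}

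\begin{proof}
The rule $\alpha(\lambda,c)=(\lambda h,ch)$ defines an isomorphism $H_\beta\to H_{\beta^h}$, and it has the required property for the arcs that do not lie over the edge $e$. Since $z^h=z^\delta$, there is $\eta\in\FF_p$ such that $h$ maps each $e_\varepsilon$ to $e_{\delta\varepsilon+\eta}$, or each $e_\varepsilon$ to the opposite of $e_{\delta\varepsilon+\eta}$. Put $\alpha(t)=x^\eta t$ in the first case and $\alpha(t)=(x^\eta t)^{-1}$ in the second. This element has order $N$ and acts on $H_{\beta^h}$ as $\tau$ or $\tau^{-1}$, respectively. By \eqref{eq:action}, this extends $\alpha$ to an isomorphism of the semidirect products. In the first case $\alpha(x^\varepsilon t)=x^{\delta\varepsilon+\eta}t$. In the second,
$$\alpha(x^\varepsilon t)=(t^{-1}x^{-\delta\varepsilon}t)(t^{-1}x^{-\eta})=(x^{\delta\varepsilon+\eta}t)^{-1}.\qedhere$$
\end{proof}

\section{Maps with a common skeleton}
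\label{sec:common}

For each edge of $Y$, choose one element of $Q^+$ that maps it onto the edge $e$, taking the identity for $e$ itself. Let $T$ be the set of chosen elements. For a twist $\beta$, define a voltage assignment on $B$, with values in the direct power $P_\beta^T$, by
$$\Psi_\beta(d)=(\psi_\beta(dg))_{g\in T}.$$
Let $K_\beta$ be its kernel, and let $\cM_\beta=\cM(\Psi_\beta)$.

\begin{proposition}
\label{pro:skeleton}
The skeletons of all the maps $\cM_\beta$ are isomorphic to one simple $q$-valent graph $\G_m$. It has at most $2^{Rm}$ vertices, where $R$ depends only on $q$.
\end{proposition}

\begin{proof}
Let $g_0\in T$, and let $d$ be the arc of $Y$, from $u$ to $v$ say, with $dg_0=e$. In the derived graph, $(u,(\zeta_g)_{g\in T})$ is adjacent to $(v,(\zeta'_g)_{g\in T})$ if and only if
$$\zeta'_{g_0}\in\{\zeta_{g_0}x^\varepsilon t:\varepsilon\in\FF_p\}\qquad\text{and}\qquad\zeta'_g=\zeta_g\ell_g\ \text{ for all }g\ne g_0,$$
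where $\ell_g\in L$ is the class of $dg$. The $p$ arcs over $d$ have different voltages, so the derived graph is simple. In the coordinates of Lemma~\ref{lem:register}, neither of the two conditions involves $\beta$. Hence the derived graphs are all isomorphic, and so are their components. The bound on the order holds because $|P_\beta|=Np^{s+N\dim L}$, while $Y$, $L$ and $T$ do not depend on $m$.
\end{proof}

\subsection{Chiral and reflexible maps}

\begin{lemma}
\label{lem:kernel}
If $\beta^b=\beta$, then $K_\beta$ is invariant under $Q^+$, and $K_\beta\rho_2=K_{\beta^{\rho_2}}$.
\end{lemma}

\begin{proof}
Every element of $Q^+$ has the form $gh$ with $g\in T$ and $h\in\langle z,b\rangle$, and such an $h$ fixes $\beta$. By Lemma~\ref{lem:symmetry}, a closed walk $W$ therefore lies in $K_\beta$ if and only if $\psi_\beta(Wg)=1$ for all $g\in Q^+$. This proves the first claim. The same description applies to $\beta^{\rho_2}$, which is also fixed by $b$. Since $\rho_2$ normalises $Q^+$, the second claim follows from Lemma~\ref{lem:symmetry} with $h=\rho_2$.
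\end{proof}

We now show that much of $\beta$ can be recovered from $K_\beta$. With $y$ as in \eqref{eq:phi}, put
$$\xi_j(\beta)=\beta(y,\tau^jy)-\beta(\tau^jy,y)\in C.$$

\begin{lemma}
\label{lem:invariant}
If $K_\beta=K_{\beta'}$, then $\xi_j(\beta)=\xi_j(\beta')$ for all $j\ge0$.
\end{lemma}

\begin{proof}
Fix a vertex $u$, and let $\overline K$ be the set of closed walks at $u$ whose voltage lies in $C^T$. This set does not depend on the twist. We first show that $\Psi_\beta$ and $\Psi_{\beta'}$ agree on it.

Let $g\in T$, let $d$ be the arc of $B$ with $dg=e_0$, and let $W$ be a walk from $u$ to the initial vertex of $d$. Consider the closed walk that follows $W$, crosses $dz$, and returns along $d$ and $W$. Its voltage is trivial in all coordinates except $g$. There it is $\tau^i\in C$, where $i$ is the net number of times that the projection of $Wg$ crosses $e$. This voltage does not depend on the twist, and $i$ can be arbitrary because $e$ lies on a cycle of $Y$. Concatenating such walks, we find for every $U\in\overline K$ a closed walk $U'$ with $\Psi_\beta(U')=\Psi_{\beta'}(U')=\Psi_\beta(U)$. Then $U(U')^{-1}\in K_\beta=K_{\beta'}$, and so $\Psi_{\beta'}(U)=\Psi_\beta(U)$.

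Now let $U$ be a closed walk at $u$ whose projection to $Y$ avoids $e$ and represents $y$. Let $W$ be a closed walk at $u$ whose projection crosses $e$ once net, in its direction. For every twist, $\psi_\beta(U)=y$ and $\psi_\beta(W)\in H_\beta t$. The walk
$$U_j=W^j(WUW^{-1}U^{-1})W^{-j}$$
has its voltage in $H_\beta^T$, since $P_\beta/H_\beta$ is abelian, and $\psi_\beta(U_j)\in\{\tau^j(\tau-1)y\}\times C$. The commutator of $(\lambda,c)$ and $(\lambda',c')$ in $H_\beta$ is $\beta(\lambda,\lambda')-\beta(\lambda',\lambda)\in C$. Hence $U_0U_jU_0^{-1}U_j^{-1}$ lies in $\overline K$, and its voltage in the coordinate $1\in T$ is
$$(1+\tau)\xi_j(\beta)-\tau\xi_{j-1}(\beta)-\xi_{j+1}(\beta).$$
This expression is therefore the same for $\beta$ and $\beta'$. As $\xi_0=\xi_1=0$ for every twist, the lemma follows by induction on $j$.
\end{proof}

\begin{proposition}
\label{pro:many}
Among the maps $\cM_\beta$ with $\beta^b=\beta$ there are at least $p^{(m-1)^2/4}-1$ pairwise non-isomorphic chiral maps, and at least as many pairwise non-isomorphic reflexible maps.
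\end{proposition}

\begin{proof}
Let $J=\{s,s+1,\ldots,(N-1)/2\}$. It has $(m-1)/2$ elements, and the sets $J$, $-J$ and $\{j:|j|<s\}$ are pairwise disjoint modulo $N$. For $j\in J$, consider the following subspaces of $C$:
$$C_j=\langle\tau^i: j\le2i\le j+m-2\rangle,\qquad C_j'=\langle\tau^i:j-m\le2i\le j-2\rangle.$$
The exponents involved lie among $s$ consecutive integers. So $\dim C_j=(m-1)/2$ and $C_j\cap C_j'=0$. By \eqref{eq:action}, an element of $Q_e$ that reverses $e$ maps $\tau^{-j}C_j$ onto $C_j'$.

For $\bc=(c_j)\in\prod_{j\in J}C_j$, define a twist $\theta$ by
$$\theta(\tau^i\ell,\tau^{i+j}\ell')=\begin{cases}\varphi(\ell)\varphi(\ell')\,\tau^ic_j&\text{if }j\in J,\\0&\text{if }j\in\ZZ_N\setminus J,\end{cases}$$
where $\ell,\ell'\in L$. Let $j\in J$. By \eqref{eq:phi}, we have $\xi_j(\theta)=c_j$ and $\xi_j(\theta^{\rho_2})=0$. For $h\in\{b,\rho_0\}$ we have $\theta^h(y,\tau^jy)=0$, because $-j\notin J$, and
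$$\theta^h(\tau^jy,y)=\varphi(yh)^2\,(\tau^{-j}c_j)h\in C_j'.$$
So $\xi_j(\theta^h)\in C'_j$. Now put
$$\beta_\bc=\theta+\theta^b\qquad\text{and}\qquad\beta^*_\bc=\beta_\bc+\beta_\bc^{\rho_2}.$$
Both twists are fixed by $b$, and the second is also fixed by $\rho_2$. For all $j\in J$,
$$\xi_j(\beta_\bc)\equiv\xi_j(\beta^*_\bc)\equiv c_j\qquad\text{and}\qquad\xi_j(\beta_\bc^{\rho_2})\equiv0\pmod{C_j'}.$$
By Lemmas~\ref{lem:kernel} and~\ref{lem:invariant}, the kernels $K_{\beta^*_\bc}$ are invariant under $Q$ and pairwise distinct. By the same lemmas, the kernels $K_{\beta_\bc}$ with $\bc\ne0$ are invariant under $Q^+$ and pairwise distinct, and none of them equals $K_{\beta_{\bc'}}\rho_2$ for any $\bc'$. There are $p^{(m-1)^2/4}$ choices of $\bc$, so Lemma~\ref{lem:cover} completes the proof.
\end{proof}

\subsection{Polyhedrality and non-orientable maps}

\begin{proposition}
\label{pro:polyhedral}
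Let $\beta^b=\beta$. Then $\cM_\beta$ is polyhedral of type $\{25N,q\}$. If it is reflexible, then its Petrie dual is non-orientable and polyhedral of type $\{\pi N,q\}$.
\end{proposition}

\begin{proof}
We treat the two maps together. For the second one, the word ``face'' refers to Petrie polygons throughout. Accordingly, let $\nu=25$ or $\nu=\pi$. Both maps are polytopal by Lemma~\ref{lem:polytopal}, and so are $\cY$ and its Petrie dual.

By Proposition~\ref{pro:base}, a face $D$ of $\cB$ projects bijectively onto a $\nu$-cycle $\overline D$ of $Y$. For $g\in T$, the class of $\overline Dg$ in $L$ is zero. Hence $\psi_\beta(Dg)=1$ if $\overline Dg$ avoids $e$, and otherwise $\psi_\beta(Dg)$ is conjugate to some $(x^\varepsilon t)^{\pm1}$. So $\Psi_\beta(D)$ has order $N$, and the faces over $D$ have length $\nu N$. This gives the types. The Petrie dual of $\cM_\beta$ has Petrie polygons of odd length $25N$, so it is non-orientable.

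Suppose that two different faces $F$ and $F'$ share two different vertices $\tilde u$ and $\tilde v$. Regard their projections $D$ and $D'$ as closed walks starting at the vertex $u$ below $\tilde u$. Let $\tilde v$ be reached after $i$ steps along $F$ and after $i'$ steps along $F'$, where $0<i,i'<\nu N$. The two corresponding walks in $B$ have the same voltage. The image of this voltage in $(P_\beta/H_\beta)^T$ records the net number of crossings of each edge of $Y$, modulo $N$. So the two walks define the same $1$-chain of $Y$ over $\ZZ_N$. If $i=r\nu+j$ with $0\le j<\nu$, this chain has coefficient $r+1$ on the first $j$ edges of $\overline D$, and $r$ on its remaining edges. In particular, the chain and $\overline D$ determine $i$.

The faces $D$ and $D'$ occupy different corners at $u$. Suppose first that these project to the same corner of $\cY$. Then we may direct the faces so that $D'=Dz^\eta$ with $\eta\ne0$ in $\FF_p$, and we get $i=i'$. Some edge of $\overline D$ is crossed exactly $r'$ times with $0<r'<N$, namely the last edge if $r>0$ and the first edge if $r=0$. In the coordinate belonging to this edge, the two voltages are products that differ only in $r'$ factors, where $(x^\varepsilon t)^{\pm1}$ is replaced by $(x^{\varepsilon+\eta}t)^{\pm1}$, always with the same sign. The remaining factors centralise $C$. So the two voltages differ by a unit of the ring $C$ times $1+\tau+\cdots+\tau^{r'-1}$. This is non-zero by \eqref{eq:order}, a contradiction.

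Hence $\overline D$ and $\overline{D'}$ are different faces. They share no two consecutive edges, since $k\ge3$ and two consecutive edges then determine a corner. Our chain is supported on their common edges, and its description above forces $i=1$ or $i=\nu N-1$. The same holds for $i'$. We have shown that any two common vertices of $F$ and $F'$ are consecutive on both faces. As the skeleton is simple and the faces have length greater than $3$, they meet in exactly one edge.
\end{proof}

\section{Proof of the main theorems and concluding remarks}
\label{sec:concluding}

\begin{proof}[Proof of Theorem~\ref{the:many}]
Let $m$ be the largest integer with $m\equiv1\pmod6$ and $2^{Rm}\le n$. By Proposition~\ref{pro:skeleton}, the graph $\G_m$ has at most $n$ vertices. By Propositions~\ref{pro:many} and~\ref{pro:polyhedral}, it underlies at least $2^{(m-1)^2/4}-1$ pairwise non-isomorphic polyhedral maps in each of the three classes. The non-orientable ones are the Petrie duals of the orientable reflexible ones. Within a class the type is constant, and hence so is the genus.

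The automorphism group of each of these maps has order at most $2qn$, and the map is determined by a generating pair or triple of it. So at most $(2qn)^3$ maps in a class have the same abstract group. Keeping one map for each group, we are left with at least $n^{c\log n}$ maps in each class, for any fixed $c<1/(4R^2)$ and all large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
Parts (a) and (b) are Propositions~\ref{pro:prime} and~\ref{pro:four}, and the lower bound in (c) follows from Theorem~\ref{the:many}. Lubotzky \cite{Lub} proved that there are at most $M^{O(d\log M)}$ groups of order $M$ that can be generated by $d$ elements. A rotary map with a simple skeleton on at most $n$ vertices is determined by at most three generators of a group of order at most $2n^2$. So there are at most $n^{O(\log n)}$ such maps, of all valences together.
\end{proof}

We end with three remarks.

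\begin{enumerate}
\item
The graphs $\G_m$ form, for each composite valence $q\ge6$, an infinite family of the kind asked for in the last remark of \cite{HPS}. Their construction does not use the classification of finite simple groups, which enters only through the results quoted for the upper bounds.

\item
Take the arcs of $\G_m$ as the vertices of a new graph, and join two arcs if they are opposite or have the same initial vertex. This graph is connected and $q$-valent, and the automorphism group of every chiral map on $\G_m$ acts regularly on its vertices. Taking $q=6$, we obtain connected $6$-valent graphs with at most $n$ vertices that are Cayley graphs of $n^{c\log n}$ pairwise non-isomorphic groups, for some $c>0$. By \cite{Lub}, this is optimal up to the value of $c$.

\item
The constant given by our proof of Theorem~\ref{the:many} is very small, because the base map is large. It would be interesting to know whether $\log\mu_q(n)/(\log n)^2$ converges for composite $q\ge6$, and to find the maximum value of $\mu_q$ for prime $q$.
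\end{enumerate}

\end{document}
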